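\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\her}{her}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{qst}[lma]{Question}
\newtheorem{pgr}[lma]{}

\title{Prime ideals detect polynomial identities in quotients of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16N60, 46L05. Secondary 16R20, 16W10, 47B47.}

\begin{document}

\begin{abstract}
We prove that if a polynomial identity fails in the quotient of a \ca{} by a not necessarily closed ideal $I$, then it fails modulo some prime ideal containing $I$.
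For the identity $x=0$ this is a theorem of Gardella and Thiel.
In particular, the commutator ideal of a \ca{} is semiprime.

We apply this to show that $[[A,A],[A,A]]=[A,A]$ for every \ca{} $A$, and to characterize the Lie ideals that contain $[A,A]$.

We also show that the square-zero elements span a Lie ideal, and that this Lie ideal contains all nilpotent elements.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{semiprime closure} $\sqrt I$ of an ideal $I$ in an algebra $A$ is the intersection of the prime ideals above $I$, and $I$ is \emph{semiprime} if $I=\sqrt I$.
Theorems about prime rings give information about $A/\sqrt I$, and one would like to know how much of it is valid for $A/I$.
For closed ideals in \ca{s} the two quotients coincide.
For arbitrary ideals, Gardella and Thiel \cite[Theorem~2.4]{GT} proved that $A/\sqrt I=0$ implies $A/I=0$; in other words, there is a prime ideal above each proper ideal.

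Their theorem says that the identity $x=0$ passes from $A/\sqrt I$ to $A/I$.
Our main result, Theorem~\ref{thm:Main}, says that every polynomial identity does.
Polynomials are taken in noncommuting variables, with complex coefficients and no constant term, and $f(A)$ is the set of values of $f$ on $A$.

\begin{thmIntro}\label{ThmA}
Let $I$ be a not necessarily closed ideal in a \ca{} $A$, and let $f$ be a polynomial with $f(A)\nsubseteq I$.
Then $I$ is contained in a prime ideal $P$ with $f(A)\nsubseteq P$.

Moreover, the ideal generated by the values of a nonzero polynomial $f$ is semiprime, and it depends only on the largest $n\geq0$ such that $f$ vanishes on $M_n(\CC)$.
\end{thmIntro}

For example, if $A/I$ is noncommutative, then it has a noncommutative prime quotient.
Unlike the case $f=x$, this has content for unital algebras, and it fails for the algebra of upper triangular $2\times2$ matrices.

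The closest later work is that of Gardella, Kitamura and Thiel \cite{GKT}, who proved that the semiprime ideals of a \ca{} are exactly the idempotent ones.
We use this throughout.
In \cite[Question~3.4]{GKT2} they ask whether the ideal $\Com(A)$ generated by the commutators is always semiprime, and they verify this for von Neumann algebras; see also \cite[Section~7]{GT2}.
Theorem~\ref{ThmA} answers this question, and therefore also \cite[Question~2.9]{GKT2}, which is reduced to it in \cite[Theorem~3.3]{GKT2}.
One cannot replace prime ideals by maximal ones, already for $c_0$; for recent results on maximal ideals we refer to Liu and Ma \cite{LM}.

\medskip

The applications to Lie theory in \cite[Theorems~3.3 and~3.6]{GT} concern algebras with $\Com(A)=A$.
With Theorem~\ref{ThmA} and an additional decomposition of commutators, we remove this restriction in Theorem~\ref{thm:Lie} and its corollaries.

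\begin{thmIntro}\label{ThmB}
A Lie ideal $L$ in a \ca{} $A$ contains $[A,A]$ if and only if $[A,L]$ generates the ideal $\Com(A)$, if and only if $[L,L]=[A,A]$.
In particular,
\[
\big[[A,A],[A,A]\big]=[A,A].
\]
\end{thmIntro}

This answers \cite[Question~3.5]{GT}.
The equality was known when $\Com(A)=A$, and in general after taking closures; see \cite[Corollaries~3.4 and~4.6]{GT} and \cite{Rob}.

\medskip

Let $N$ be the linear span of the square-zero elements in $A$.
Robert \cite[Question~2.5]{Rob} asked whether $N=[A,A]$, and whether $N$ is at least a Lie ideal.
Both hold for unital \ca{s} without characters \cite[Theorem~4.2]{Rob}, and one always has $N=[N,N]$ by \cite[Theorem~4.2]{GT}.
Theorems~\ref{thm:NLie} and~\ref{thm:Nil} settle Robert's second question, as well as \cite[Question~4.5]{GT}.

\begin{thmIntro}\label{ThmC}
In every \ca, the span of the square-zero elements is a Lie ideal, and every nilpotent element is a finite sum of square-zero elements.
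\end{thmIntro}

We do not decide whether $N=[A,A]$ always holds.
Corollary~\ref{cor:Robert} reduces this to a problem about quotients without zero divisors.

\subsection*{Conventions}

Ideals are two-sided linear subspaces that need not be closed, and $XY$ and $[X,Y]$ denote linear spans.
We write $\widetilde A$ for the minimal unitization, $M(A)$ for the multiplier algebra, and $\her(a)=\overline{aAa}$ for $a\in A_+$.
Every element of $\sqrt I$ has a power in $I$; see \cite[Section~10]{Lam}.

We use the following results of \cite[Theorem~A, Corollary~B]{GKT} freely.
An ideal $I$ in a \ca{} is semiprime if and only if $I=I^2$, if and only if $I^2=I^3$.
Such an ideal is self-adjoint, hereditary, and closed under roots of positive elements.
By polar decomposition, the conditions $x\in I$, $x^*x\in I$ and $xx^*\in I$ are then equivalent.

\section{Prime ideals and commutators}\label{sec:Com}

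This section treats the polynomial $[x,y]$, which is the analytic core of Theorem~\ref{ThmA}.
We show that an ideal contains $\Com(A)$ as soon as it contains a power of each element of $\Com(A)$; see Theorem~\ref{thm:Com}.
The proof cuts a commutator into dyadic spectral pieces and studies the resulting sequence in a quotient of a product of \ca{s}.

The first lemma is a form of the Fourier method for solving operator equations \cite{BDM}.

\begin{lma}\label{lma:Fourier}
There is a constant $K$ with the following property.
For every \ca{} $B$, every self-adjoint $h\in M(B)$ and every $d>0$, there is a linear map $\Theta=\Theta_{h,d}\colon B\to B$ that commutes with $[h,\cdot\,]$, has norm at most $K/d$, and satisfies:
\begin{enumerate}
\item
Suppose that $x=1_X(h)x1_Y(h)$ in $B^{**}$, for closed sets $X,Y\subseteq\mathbb R$.
If $|\xi-\eta|\geq2d$ for all $\xi\in X$ and $\eta\in Y$, then $\Theta([h,x])=x$.
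If $|\xi-\eta|\leq d$ for all such $\xi,\eta$, then $\Theta([h,x])=0$.
\item
For $x,z\in B$ there are $z',z''\in B$ with
\[
z\Theta(x)=z'x+[h,z''],\quad \|z'\|\leq K\|z\|/d,\quad \|z''\|\leq K\|z\|\|x\|/d^2.
\]
\end{enumerate}
\end{lma}
\begin{proof}
Let $m$ be a smooth function that vanishes on $[-1,1]$ and equals $1/\xi$ for $|\xi|\geq2$.
Since $m,m''\in L^2$, we have $m(\xi)=\int k(s)e^{is\xi}\,ds$ with $(1+s^2)k\in L^2$.
Hence $K:=\int(1+|s|)|k(s)|\,ds$ is finite.
Put $\alpha_s(x)=e^{ish}xe^{-ish}$ and
\[
\Theta(x):=\frac1d\int k(s)\alpha_{s/d}(x)\,ds.
\]
If $hx=\xi x$ and $xh=\eta x$, this formula gives $\Theta([h,x])=\frac{\xi-\eta}{d}m(\frac{\xi-\eta}{d})x$.
Statement~(1) follows by approximating $h$ uniformly on $X$ and on $Y$ by step functions with values in these sets.
For~(2), use $z\alpha_s(x)=\alpha_s(\alpha_{-s}(z)x)$ and $\alpha_s(w)=w+[h,i\int_0^s\alpha_r(w)\,dr]$.
\end{proof}

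Note that $[M(B),B]\subseteq[B,B]$, because every element of $B$ is a product and $[h,xy]=[hx,y]+[yh,x]$.

\begin{pgr}\label{pgr:Setting}
Until the end of this section, $I$ is an ideal in a \ca{} $A$ that contains a power of every element of $\Com(A)$.
Fix $a=a^*$ and $b$ in $A$ of norm at most $\frac12$, and put $c:=[a,b]$ and $t:=|c|$.
On the spectrum of $t$ we use the coordinate $\ell=-\log_2t\in[1,\infty]$.
For integers $j\geq1$ and $r\geq0$, let $e_j^{(r)}\in C^*(t)$ be the function that is $1$ for $|\ell-j|\leq r$, is $0$ for $|\ell-j|\geq r+1$, and is affine in $\ell$ in between.

Fix a residue class $\Lambda$ modulo $12$ in $\{1,2,\ldots\}$.
All sequences and sums below are indexed by $j\in\Lambda$.
The algebras $B_j:=\her(e_j^{(5)})$ are pairwise orthogonal.
Let $\cB:=\prod_jB_j$ be the \ca{} of bounded sequences, and set
\[
\cN:=\Big\{x\in\cB:\sum_j\lambda_jx_j\in I\text{ for all scalars $\lambda_j$ with }2^{j/2}\lambda_j\to0\Big\}.
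\]
Each such $(\lambda_j)$ is the product of another one and a sequence tending to zero.
By orthogonality, $\cN$ is therefore an ideal in $\cB$.
Let $\pi\colon\cB\to\cB/\overline{\cN}$ be the quotient map.

For $y,z\in A_+$, recall that $z\precsim y$ means that for every $\varepsilon>0$ there is $r\in A$ with $(z-\varepsilon)_+=r^*yr$; the basic properties of this relation are in \cite[Section~2]{KR}.
We call a possibly unbounded sequence $x$ in $A$ \emph{negligible} if $\pi(z)=0$ for every $z\in\cB_+$ such that $z_j\precsim x_j^*x_j$ for all $j$.
\end{pgr}

\begin{lma}\label{lma:Basic}
The following statements hold:
\begin{enumerate}
\item
If $z\in\cB$ and $\|z_j\|\to0$, then $\pi(z)=0$.
\item
Let $S\in\cB_+$ satisfy $\sum_jj^{-k}S_j\in\Com(A)$ for some $k\geq1$.
Then there is $\kappa>0$ such that $\pi(g)=0$ for $g_j:=\min(1,2^{\kappa j}S_j)$.
In particular, $\pi(S)=0$.
\item
Negligible sequences are closed under sums, adjoints, and multiplication by arbitrary sequences in $\widetilde A$.
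If $z\in\cB$, if $x$ is negligible, and if $\|z_j-x_j\|\to0$, then $\pi(z)=0$.
\item
Suppose that $x_j^*x_j\in B_j$ for all $j$, and that $\pi(z)=0$ for every bounded sequence with $z_j\in\her(x_j^*x_j)_+$.
Then $x$ is negligible.
\end{enumerate}
\end{lma}
\begin{proof}
(1) Since $t^2\in\Com(A)$, some power $t^m$ lies in $I$.
Then $B_j\subseteq At^m\subseteq I$, so $\cN$ contains the finitely supported sequences.

(2) For some $m$, the ideal $I$ contains $(\sum_jj^{-k}S_j)^m=\sum_jj^{-km}S_j^m$.
Take $\kappa=\frac1{4m}$.
Then $g_j^{m+1}=2^{j/4}S_j^mr_j$ with contractions $r_j\in C^*(S_j)$.
If $2^{j/2}\lambda_j\to0$, we get
\[
\sum_j\lambda_jg_j^{m+1}=\Big(\sum_jj^{-km}S_j^m\Big)\Big(\sum_j\lambda_jj^{km}2^{j/4}r_j\Big)\in I.
\]
Thus $g^{m+1}\in\cN$ and $\pi(g)=0$.
Also, $S$ is dominated by a multiple of $g$.

(3) Adjoints and products do not increase the Cuntz class of $|x_j|$.
Let $x,y$ be negligible and let $z\in\cB_+$ satisfy $z_j\precsim|x_j+y_j|^2$.
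Then $z_j\precsim|x_j|^2+|y_j|^2$, so given $\varepsilon>0$ we can write
$(z_j-\varepsilon)_+=r_j^*|x_j|^2r_j+r_j^*|y_j|^2r_j$.
Both summands are dominated by $z_j$, so they define elements of $\cB_+$, and $\pi$ vanishes on these.
Hence $\pi(z)=0$.
For the last assertion, use~(1) and the fact that $(z_j^*z_j-\varepsilon)_+\precsim x_j^*x_j$ for large $j$.

(4) Let $z\in\cB_+$ and $(z_j-\varepsilon)_+=r_j^*x_j^*x_jr_j$.
The elements $w_j:=|x_j|r_j$ satisfy $w_j^*w_j=(z_j-\varepsilon)_+$ and $w_jw_j^*\in\her(x_j^*x_j)$.
So $w\in\cB$ and $\pi(ww^*)=0$, whence $\pi((z-\varepsilon)_+)=0$.
\end{proof}

\begin{lma}\label{lma:OffShell}
For $r\in\{1,3\}$ and $y\in A$, the sequence $x_j:=(1-e_j^{(r+2)})ye_j^{(r)}$ is negligible.
\end{lma}
\begin{proof}
Let $p_j$ and $q_j$ be the spectral projections of $t$ for the sets $|\ell-j|\leq r+1$ and $|\ell-j|\geq r+2$.
In the spectrum of $h:=(1+\ell)^{-1}\in C^*(t)$, these sets have distance at least $(j+6)^{-2}$.
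If $(w_j)$ is a bounded sequence in $A$ with $w_j=q_jw_jp_j$, then Lemma~\ref{lma:Fourier} gives $w_j=[h,w_j']$ with $\|w_j'\|=O(j^2)$, and so
\begin{equation}\label{eq:Off}
\sum_jj^{-4}w_j\in[A,A].
\end{equation}

Let $z_j\in\her(x_j^*x_j)_+$ be bounded.
Write $x_j=v_j|x_j|$ in $A^{**}$, and put $w_j:=v_jz_j^{1/2}\in A$.
By~\eqref{eq:Off}, $w:=\sum_jj^{-4}w_j$ belongs to $[A,A]$.
We have
\[
w^*w=\sum_jj^{-8}z_j+\sum_jj^{-4}\Big(\sum_{i\neq j}i^{-4}w_i^*w_j\Big).
\]
Since $p_i\leq q_j$ for distinct $i,j\in\Lambda$, we can apply~\eqref{eq:Off} to the second sum as well.
Hence $\sum_jj^{-8}z_j\in\Com(A)$, and parts~(2) and~(4) of Lemma~\ref{lma:Basic} finish the proof.
\end{proof}

The next lemma is the main step.
Writing an off-diagonal matrix as a commutator with a well-chosen diagonal matrix is a familiar device; see \cite{JOS}.
Applied directly, it would cost a fixed power of the size of the matrix, which is too much.
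We therefore treat a short window of binary digits of the indices at a time.

\begin{lma}\label{lma:Pinching}
Let $D_j\subseteq B_j$ be hereditary subalgebras.
For each $j$, let $\mathcal P_j$ be a family of at most $2^{5j}$ pairwise orthogonal projections in $M(D_j)$ with sum $1$.
If $y_j\in D_j$ and $py_jp=0$ for all $p\in\mathcal P_j$, then $y$ is negligible.
\end{lma}
\begin{proof}
Adding zeros, index $\mathcal P_j$ as $(p_\omega)$ with $\omega\in\{0,1\}^{5j}$.
For $U\subseteq\mathbb R$, define a contraction $E_U$ on $\prod_jD_j$ by $(E_Uy)_j=\sum p_\omega y_jp_{\omega'}$, where we sum over the pairs with $\omega_l=\omega'_l$ whenever $\frac l{5j}\in U$.
Then $E_UE_V=E_{U\cup V}$.

Claim~1: \emph{Let $\theta\in[0,1]$ and $y\in\prod_jD_j$.
Then $\pi(E_{(\theta-\varepsilon,\theta+\varepsilon)}y)=\pi(y)$ for all sufficiently small $\varepsilon>0$.}

For each $j$, list $1,\ldots,5j$ as $l_1,l_2,\ldots$ in order of nondecreasing distance from $5j\theta$, and put
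\[
h_j:=\sum_\omega\Big(\sum_{r=1}^{5j}4^{-r}\omega_{l_r}\Big)p_\omega.
\]
Set $d_r:=4^{-r}/3$.
The coefficients of $p_\omega$ and $p_{\omega'}$ differ by at most $d_r$ if $\omega$ and $\omega'$ agree at $l_1,\ldots,l_r$, and by at least $2d_r$ otherwise.
By Lemma~\ref{lma:Fourier}(1),
\[
y_{j,r}:=\Theta_{h_j,d_r}([h_j,y_j])
\]
is the sum of the $p_\omega y_jp_{\omega'}$ over the pairs of the second kind.
Put $y_{j,0}:=0$ and
\[
S_j:=\sum_{r=1}^{5j}32^{-r}y_{j,r}^*y_{j,r}.
\]
Since $\sum_r32^{-r}d_r^{-2}<\infty$, Lemma~\ref{lma:Fourier}(2) gives bounded sequences $z_j',z_j''\in D_j$ with $S_j=z_j'[h_j,y_j]+[h_j,z_j'']$.
The sequence $h=(h_j)$ is a multiplier of $\bigoplus_jD_j\subseteq A$, so
\[
\sum_jj^{-2}S_j=\Big(\sum_jj^{-1}z_j'\Big)\Big[h,\sum_jj^{-1}y_j\Big]+\Big[h,\sum_jj^{-2}z_j''\Big]\in\Com(A).
\]
Take $\kappa$ and $g$ from Lemma~\ref{lma:Basic}(2), and let $U=(\theta-\varepsilon,\theta+\varepsilon)$ with $50\varepsilon<\kappa$.
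Then $(y-E_Uy)_j=y_{j,r}$ for some $r\leq10\varepsilon j+1$, and
\[
\|y_{j,r}(1-g_j)\|^2\leq32^r\|(1-g_j)S_j(1-g_j)\|\leq32\cdot2^{(50\varepsilon-\kappa)j}\longrightarrow0.
\]
As $\pi(g)=0$, Claim~1 follows.

Claim~2: \emph{We have $\pi\circ E_{[0,1]}=\pi$ on $\prod_jD_j$.}

Fix $\theta$.
By Claim~1, the Banach space $\prod_jD_j$ is the union of the kernels of the bounded maps $\pi-\pi\circ E_{(\theta-1/k,\theta+1/k)}$, for $k\geq1$.
By Baire's theorem one of these maps is zero.
By compactness, $[0,1]$ is thus covered by intervals $U_1,\ldots,U_q$ with $\pi\circ E_{U_i}=\pi$.
Since $E_{U_1}\cdots E_{U_q}=E_{[0,1]}$, Claim~2 follows.

Now let $y$ be as in the statement, and order each $\mathcal P_j$.
By Lemma~\ref{lma:Basic}(3), we may assume that each $y_j$ is strictly upper triangular, and it is enough to show that $y^*$ is negligible.
Given $\varepsilon_j>0$, the Cholesky factorization yields $\varepsilon_j+y_j^*y_j=\rho_j^*\rho_j$ with $\rho_j$ and $\rho_j^{-1}$ upper triangular in $M(D_j)$.
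Then $w_j:=y_j\rho_j^{-1}\in D_j$ is strictly upper triangular, and
\[
w_jw_j^*=y_jy_j^*(\varepsilon_j+y_jy_j^*)^{-1}.
\]
So $w$ is bounded, and $\pi(w)=0$ by Claim~2.
For a bounded sequence $z_j\in\her(y_jy_j^*)_+$ we can choose the $\varepsilon_j$ such that $\|z_j-w_jw_j^*z_j\|\to0$.
Hence $\pi(z)=0$, and Lemma~\ref{lma:Basic}(4) applies.
\end{proof}

\begin{lma}\label{lma:InShell}
Let $a_j=a_j^*$ and $b_j$ be contractions in $B_j$.
Then there is a negligible sequence $x$ with $\|[a_j,b_j]-x_j\|=O(4^{-j})$.
\end{lma}
\begin{proof}
Let $\psi\colon\mathbb R\to[0,1]$ be continuous and $1$-periodic, equal to $1$ near the integers and to $0$ at distance at least $\frac16$ from them.
For $k=1,2,3$, put $\psi_{j,k}:=\psi(4^ja_j+k/3)$ and $\varphi_{j,k}:=1-\psi_{j,k}$ in $\widetilde A$.
Let $\Phi_k$ act on sequences by $(\Phi_ky)_j=\varphi_{j,k}y_j\varphi_{j,k}$.
We have $(y-\Phi_ky)_j=\psi_{j,k}y_j+\varphi_{j,k}y_j\psi_{j,k}$, and $\psi_{j,1},\psi_{j,2},\psi_{j,3}$ are pairwise orthogonal.
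Therefore $(1-\Phi_1)(1-\Phi_2)(1-\Phi_3)=0$, that is,
\[
1=\Phi_1+(1-\Phi_1)\Phi_2+(1-\Phi_1)(1-\Phi_2)\Phi_3.
\]
So it suffices to prove the assertion, for fixed $k$, for the elements $\varphi_{j,k}[a_j,b_j]\varphi_{j,k}=[a_j,(\Phi_kb)_j]$.

Let $D_j$ be the closure of $\varphi_{j,k}B_j\varphi_{j,k}$.
As a function of $a_j$, the element $\varphi_{j,k}$ is supported in at most $2\cdot4^j+2\leq2^{5j}$ disjoint closed intervals of length less than $4^{-j}$.
Their indicator functions define projections in $M(D_j)$ with sum $1$, and in $M(D_j)$ the element $a_j$ is within $4^{-j}$ of a linear combination $a_j'$ of these projections.
The sequence $[a_j',(\Phi_kb)_j]$ is negligible by Lemma~\ref{lma:Pinching}.
\end{proof}

\begin{thm}\label{thm:Com}
If an ideal $I$ in a \ca{} $A$ contains a power of every element of $\Com(A)$, then $\Com(A)\subseteq I$.
In particular, $\Com(A)=\Com(A)^2$, so that $\Com(A)$ is semiprime.
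\end{thm}
\begin{proof}
It suffices to show that the commutator $c$ from Paragraph~\ref{pgr:Setting} lies in $I$.
Write $f,e,e',e''$ for the sequences $e^{(0)},e^{(1)},e^{(3)},e^{(5)}$, and write $\equiv$ for equality modulo negligible sequences.
By Lemma~\ref{lma:OffShell},
\[
abe\equiv ae'be\equiv e''ae'be\equiv(e''ae'')(e''be'')e.
\]
The same holds with $a$ and $b$ exchanged, so $ce\equiv[e''ae'',e''be'']e$.
By Lemma~\ref{lma:InShell}, the bounded sequence $(2^jce_j)$ is within $O(2^{-j})$ of a negligible one.
Hence so is the sequence $z_j:=|2^jce_j|^2=4^jt^2e_j^2$, and $\pi(z)=0$ by Lemma~\ref{lma:Basic}(3).
Since $z\geq e^2/16$, we get $\pi(e)=0$.

Choose $x\in\cN$ with $\|e-x\|<1$.
From $fe=f$ we obtain $f=fx(1-e+x)^{-1}\in\cN$.
Multiplying by the bounded sequence $(2^jt)^{3/4}e_j$ and taking $\lambda_j=2^{-3j/4}$ shows that $\sum_{j\in\Lambda}t^{3/4}f_j\in I$.
Summing over the twelve residue classes gives $t^{3/4}\in I$.
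By polar decomposition, $c\in At^{3/4}\subseteq I$.

For the last assertion, take $I=\Com(A)^2$.
\end{proof}

\section{Prime ideals and polynomial identities}

We now deduce Theorem~\ref{ThmA} by applying Theorem~\ref{thm:Com} to suitable hereditary subalgebras.
For this we first express the degree of a prime quotient in terms of orthogonal positive elements; see Proposition~\ref{prp:Width}.

\begin{pgr}\label{pgr:PI}
For $n\geq0$, let $T_n(A)$ be the ideal generated by the values on $A$ of all polynomials that vanish on $M_n(\CC)$.
Thus $T_0(A)=A$, $T_1(A)=\Com(A)$, and $T_{n+1}(A)\subseteq T_n(A)$.

We use the theorem of Posner and Rowen \cite{Row}: a prime complex algebra $R$ that satisfies a nonzero polynomial identity has nonzero center, and inverting the nonzero central elements gives a simple algebra of finite dimension $m^2$ over its center.
Consequently, $R$ embeds into the $m\times m$ matrices over a field, and it has the same identities as $M_m(\CC)$.

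For a hereditary $C^*$-subalgebra $D\subseteq A$ and a prime ideal $P\subseteq A$, let $w(D,P)$ be the supremum of the sizes of finite families of pairwise orthogonal elements in $D_+\setminus P$.
Note that $w(D,P)=0$ if and only if $D\subseteq P$.
\end{pgr}

The following proof uses the ring of bounded elements of an ordered $*$-field, as studied by Holland \cite{Hol}.

\begin{lma}\label{lma:Domain}
If $w(D,P)=1$, then $R:=D/(D\cap P)$ has no zero divisors.
If in addition $R$ satisfies a nonzero polynomial identity, then $R$ is commutative.
\end{lma}
\begin{proof}
For self-adjoint $h\in D$ we have $h_+\in P$ or $h_-\in P$.
Let $a,b\in D_+$ satisfy $ab\in P$, and say $(a-b)_-\in P$.
Then $b^3\leq bab+b(a-b)_-b\in P$, so $b\in P$.
Applying this to $x^*x$ and $yy^*$ shows that $xy\in P$ implies $x\in P$ or $y\in P$.

Suppose that $R$ satisfies an identity.
Its central quotient $\Delta$ is a division algebra with involution, of finite dimension over its center $F$.
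Each element of $\Delta$ has the form $x/z$ with $x\in R$ and with $z\in R$ nonzero, central and self-adjoint.
The set $\Delta_+:=\{y^*y:y\in\Delta\}$ consists of the elements $x/z^2$ with $x$ in the image of $D_+$.
It is closed under addition, and $\Delta_+\cap-\Delta_+=\{0\}$ because $P$ is hereditary.
By the first sentence of the proof, $\Delta_+$ defines a total order on the self-adjoint part of $\Delta$.
The maps $h\mapsto y^*hy$ preserve this order.
It follows that
\[
\cO:=\{y\in\Delta:y^*y\leq m\text{ for some integer }m\}
\]
is a subalgebra that contains $y$ or $y^{-1}$ for each $y\neq0$.
Hence the modules $y\cO$ are totally ordered by inclusion, and the nonunits of $\cO$ form an ideal $\mathfrak m$.

We show that the subgroup $H:=F^\times\cO^\times$ is all of $\Delta^\times$.
Elements $y_i$ from distinct left cosets of $H$ are linearly independent over $F$.
Indeed, in a relation $\sum\lambda_iy_i=0$ with nonzero coefficients the modules $\lambda_iy_i\cO$ are distinct, and dividing on the left by the term with the largest one gives $1\in\mathfrak m$.
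So $H$ has finite index, and there is $k\geq1$ such that $H$ contains all $k$-th powers.
Given $y=x/z\neq0$, functional calculus in $D$ provides a self-adjoint $g\in R$ with $g^{2k}=x^*x$.
Then $u:=xg^{-k}$ is unitary, so $u\in\cO^\times$ and $y=z^{-1}ug^k\in H$.
We also see that $y^*=u^*yu^*$, so $\cO$ is self-adjoint.

Next, $\cO/\mathfrak m=\CC$.
For self-adjoint $h\in\cO$ we have $\pm2h\leq h^2+1$, so $\lambda:=\sup\{r\in\mathbb R:r\leq h\}$ is finite.
The element $s:=h-\lambda$ satisfies $-\varepsilon\leq s\leq\varepsilon$ for all real $\varepsilon>0$.
Then $s^2\leq\varepsilon^2$, because
\[
2\varepsilon(\varepsilon^2-s^2)=(\varepsilon-s)(\varepsilon+s)(\varepsilon-s)+(\varepsilon+s)(\varepsilon-s)(\varepsilon+s).
\]
Thus $s$ has no inverse in $\cO$, that is, $s\in\mathfrak m$.
Since $\Delta^\times=H$, both $\cO$ and the quotient map $\sigma\colon\cO\to\CC$ are invariant under conjugation by $\Delta^\times$.

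Suppose that $y\in\Delta\setminus F$, and let $r$ be the degree of its minimal polynomial over $F$.
After subtracting an element of $F$ and multiplying by an element of $F^\times$, we may assume that this polynomial has no term of degree $r-1$ and that $y\in\cO^\times$.
By Wedderburn's factorization theorem \cite[Theorem~16.9]{Lam}, the polynomial equals $(X-y_1)\cdots(X-y_r)$ for conjugates $y_i$ of $y$.
So $0=\sigma(\sum_iy_i)=r\sigma(y)\neq0$, which is absurd.
\end{proof}

\begin{lma}\label{lma:Matrix}
Let $P$ be a prime ideal with $w(A,P)\leq n$.
If there is a hereditary subalgebra $D\nsubseteq P$ with $[D,D]\subseteq P$, then $T_n(A)\subseteq P$.
\end{lma}
\begin{proof}
Let $L:=\{x\in A:x^*x\in D\}$, a left ideal with $L^*L\subseteq D\subseteq L$.
Denote the images of $D$ and $L$ in $A/P$ by $Z$ and $V$.
If $z,z'\in D$ and $zz'\in P$, then $z(z^*Az'^*)z'\subseteq P$ since $Z$ is commutative, and so $z\in P$ or $z'\in P$.
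Thus $Z$ is an integral domain; let $\mathbb K$ be its field of fractions.
The right $Z$-module $V$ is torsion-free, because $xz=0$ implies $(x^*x)z=0$.
As $P$ is prime, $A/P$ acts faithfully on the $\mathbb K$-vector space $V\otimes_Z\mathbb K$.
It remains to see that this space has dimension at most $n$, which follows from the next claim.

Claim: \emph{If $x_1,\ldots,x_k\in L$ have $Z$-linearly independent images, then $\her(\sum_ix_ix_i^*)$ contains $k$ pairwise orthogonal positive elements outside $P$.}

This is clear for $k=1$, and we proceed by induction.
Replacing $x_i$ by $x_i(x_1^*x_1)-x_1(x_1^*x_i)$, we may assume that $x_1^*x_i\in P$ for $i\geq2$.
Put $h:=x_1x_1^*-\sum_{i\geq2}x_ix_i^*$.
For every $y\in A$,
\[
y^*h_+y+\sum_{i\geq2}|x_i^*y|^2=y^*h_-y+|x_1^*y|^2.
\]
Taking $y=x_1$ shows that $h_+\notin P$.
Now let $y=\sum_{i\geq2}x_iz_i$ with $z_i\in D$, and suppose that $h_-y\in P$.
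The right side lies in $P$, so $x_i^*y\in P$ for all $i$, and hence $y^*y\in P$.
Therefore $h_-x_2,\ldots,h_-x_k$ have independent images.
By induction, $\her(h_-)$ contains $k-1$ elements as required, and we add $h_+$ to them.
\end{proof}

\begin{lma}\label{lma:Corner}
Let $P$ be a prime ideal and let $k$ be an integer with $1\leq k\leq w(A,P)$.
Then there is a hereditary subalgebra $D\nsubseteq P$ such that $k\cdot w(D,Q)\leq w(A,Q)$ for every prime ideal $Q$.
\end{lma}
\begin{proof}
Take pairwise orthogonal $d_1,\ldots,d_k\in A_+\setminus P$.
By primeness, some product $x=d_1y_1d_2\cdots y_{k-1}d_k$ lies outside $P$.
Put $D:=\her(x^*x)$.
For each $i$ there is $s_i\in d_i\widetilde A$ with $x\in\widetilde As_i$, so that $D\subseteq\her(s_i^*s_i)$.
If $s_i=v_i|s_i|$ is the polar decomposition, then $z\mapsto v_izv_i^*$ is a $*$-homomorphism $D\to\her(d_i)$.
For $z\in D_+$ we have $v_iz^{1/2}\in A$, so $z\in Q$ if and only if $v_izv_i^*\in Q$.
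An orthogonal family in $D_+\setminus Q$ thus has $k$ mutually orthogonal copies in $A_+\setminus Q$.
\end{proof}

\begin{prp}\label{prp:Width}
A prime ideal $P$ contains $T_n(A)$ if and only if $A/P$ satisfies a nonzero polynomial identity and $w(A,P)\leq n$.
\end{prp}
\begin{proof}
If $T_n(A)\subseteq P$, then $A/P$ embeds into the $n\times n$ matrices over a field.
An orthogonal family in $A_+\setminus P$ becomes a family of nonnilpotent matrices with pairwise zero products, so it has at most $n$ members.
Conversely, Lemma~\ref{lma:Corner} with $k=w(A,P)$ gives $D$ with $w(D,P)=1$.
Then $[D,D]\subseteq P$ by Lemma~\ref{lma:Domain}, and Lemma~\ref{lma:Matrix} applies.
\end{proof}

\begin{thm}\label{thm:Tn}
Let $A$ be a \ca{} and let $n\geq0$.
Then $T_n(A)$ is semiprime, and every ideal $I$ with $T_n(A)\subseteq\sqrt I$ contains $T_n(A)$.
\end{thm}
\begin{proof}
We use \cite[Proposition~2.2]{GT}: an ideal that contains a power of each element of a \ca{} is the whole algebra.
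This gives the case $n=0$.
Let $n\geq1$, assume the result for $n-1$, and put $T:=T_n(A)$.
We first prove that $T\subseteq\sqrt I$ implies $T^2\subseteq I$.

Let $I_0$ be the sum of the idempotent ideals contained in $I$.
It is idempotent, hence semiprime, and it contains each subspace $X\subseteq I$ with $X=X^2$.
By Proposition~\ref{prp:Width}, every prime ideal $Q\supseteq I$ satisfies $w(A,Q)\leq n$.

The same bound holds for every prime ideal $P\supseteq I_0$.
Otherwise, Lemma~\ref{lma:Corner} with $k=n+1$ yields $D\nsubseteq P$ that lies in every prime ideal above $I$.
Each element of $D$ then has a power in $D\cap I$, so $D\subseteq I$.
Since $D=D^2$, we get the contradiction $D\subseteq I_0\subseteq P$.

Let $\mathcal D$ be the family of hereditary subalgebras $D$ such that $w(D,Q)\leq1$ for all prime ideals $Q\supseteq I$, and let $J$ be the ideal they generate.
For $D\in\mathcal D$, Lemma~\ref{lma:Domain} shows that $\Com(D)\subseteq\sqrt I$.
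Theorem~\ref{thm:Com}, applied in $D$, gives $\Com(D)=\Com(D)^2\subseteq I$, and so $\Com(D)\subseteq I_0$.
By Lemma~\ref{lma:Matrix}, a prime ideal above $I_0$ that does not contain $J$ contains $T$.
Hence $JT\subseteq I_0\subseteq I$.

If $Q\supseteq I$ is prime and $w(A,Q)=n$, then Lemma~\ref{lma:Corner} provides $D\in\mathcal D$ with $D\nsubseteq Q$.
So every prime ideal $Q\supseteq I+J$ satisfies $w(A,Q)\leq n-1$, and it contains $T_{n-1}(A)$ by Proposition~\ref{prp:Width}.
By induction, $T\subseteq T_{n-1}(A)\subseteq I+J$.
Therefore $T^2\subseteq IT+JT\subseteq I$.

Taking $I=T^3$ shows that $T^2=T^3$.
Thus $T$ is semiprime and $T=T^2$, which completes the proof.
\end{proof}

\begin{thm}\label{thm:Main}
Let $A$ be a \ca, let $f$ be a nonzero polynomial, and let $n\geq0$ be the largest integer such that $f$ vanishes on $M_n(\CC)$.
Then $f(A)$ generates the semiprime ideal $T_n(A)$.
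Every ideal $I$ with $f(A)\nsubseteq I$ is contained in a prime ideal $P$ with $f(A)\nsubseteq P$.
\end{thm}
\begin{proof}
We have $f(A)\subseteq T_n(A)$.
By Paragraph~\ref{pgr:PI}, a prime ideal that contains $f(A)$ contains $T_n(A)$.
So if all prime ideals above $I$ contain $f(A)$, then $T_n(A)\subseteq I$ by Theorem~\ref{thm:Tn}.
This proves the second assertion.
The first follows by taking for $I$ the ideal generated by $f(A)$.
\end{proof}

\section{Applications to Lie ideals}

A \emph{Lie ideal} is a subspace $L$ with $[A,L]\subseteq L$.
Herstein's methods produce inclusions of the form $[A,I]\subseteq L$ for ideals $I$, and Theorem~\ref{thm:Com} tells us when one can take $I=\Com(A)$.
To make use of this, we show in Theorem~\ref{thm:Decomposition} that $[A,\Com(A)]$ is all of $[A,A]$.

\begin{lma}\label{lma:Small}
Let $a=a^*$ and $b$ be elements of norm at most $2$ in a \ca{} $B$, and suppose that $\|[a,b]\|\leq\eta$ with $\eta>0$.
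Then $[a,b]$ is a sum of two commutators of elements of $B$ of norm at most $2\eta^{1/4}$.
\end{lma}
\begin{proof}
Put $\tau:=\eta^{-1/2}$ and $\bar b:=\tau^{-1}\int_0^\tau e^{isa}be^{-isa}\,ds$.
Then $\|b-\bar b\|\leq\tau\eta=\eta^{1/2}$, and
\[
[a,b]=[a,b-\bar b]+(i\tau)^{-1}\big[e^{i\tau a}-1,\,be^{-i\tau a}\big].
\]
Now rescale the entries of both commutators.
\end{proof}

Next we construct a quantitative version of a quasicentral approximate unit (compare \cite{Arv}) inside the commutator ideal.
Put $n_j:=2^{2^j}$ for $j\in\mathbb Z$.

\begin{lma}\label{lma:Unit}
Let $a\in A$ be a self-adjoint contraction, let $v\in\widetilde A$ be unitary, and put $c:=[a,v]$.
There are positive contractions $0=e_0,e_1,e_2,\ldots$ in $A$ with $e_je_{j-1}=e_{j-1}$ such that:
\begin{enumerate}
\item
The norms of $[a,e_j]$, $c(1-e_j)$ and $e_{j-1}v^{\pm1}(1-e_j)$ are $O(1/n_j)$.
\item
For every $\gamma>0$, we have $\sum_{j\geq1}n_j^{-\gamma}e_j\in\Com(A)$.
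\end{enumerate}
\end{lma}
\begin{proof}
Write $a=\frac12(u+u^*)$ with $u\in\widetilde A$ unitary.
For a word $g$ in $u^{\pm1}$ and $v^{\pm1}$, let $l(g)$ be its length.
Say that $x\in A_+$ has \emph{cost at most $M$} if $x\leq\sum_g\omega_g\,gc^*cg^*$ for a finite sum with $\omega_g\geq0$ and $\sum_g\omega_g(1+l(g))\leq M$.
Bounds on costs add up under sums, and conjugation by $g$ multiplies them by at most $1+l(g)$.

Along with $e_j$ we construct positive contractions $d_j\in A$ with $d_je_j=e_j$, of cost at most $M_j:=(n_1\cdots n_j)^7$.
Start with $d_0=0$ and $M_0=1$.
Given $d:=d_{j-1}$, write $n:=n_j$ and define
\[
z:=c^*c+d+vdv^*+v^*dv,\quad
q:=\Big(1+n^2\sum_{k=0}^{n-1}u^{-k}zu^k\Big)^{-1},\quad
p:=\frac1n\sum_{k=0}^{n-1}u^kqu^{-k}.
\]
We have $\|z^{1/2}u^kq^{1/2}\|\leq1/n$ for $0\leq k<n$, so $\|z^{1/2}p\|\leq1/n$.
Further, $\|upu^*-p\|\leq1/n$, so $\|[a,p]\|\leq1/n$.
The element $p':=(1-d)p(1-d)\in1+A$ satisfies $\|p-p'\|\leq2/n$ and $p'e_{j-1}=0$.

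Fix a smooth function $\varphi\colon[0,1]\to[0,1]$, independent of $j$, with $\varphi(0)=0$ and $\varphi=1$ on $[\frac12,1]$.
Set
\[
e_j:=1-\varphi(p'),\qquad d_j:=\min(1,2(1-p')).
\]
Then $e_je_{j-1}=e_{j-1}$ and $d_je_j=e_j$.
Since $\varphi$ is smooth and $\|z\|\leq7$, both $\|[a,e_j]\|$ and $\|z^{1/2}(1-e_j)\|$ are $O(1/n)$.
As $e_{j-1}^2\leq d$, this gives~(1).

The cost of $z$ is at most $6M_{j-1}$.
From $1-q\leq q^{-1}-1$ we see that the cost of $1-p$ is at most $6n^4M_{j-1}$.
Moreover,
\[
1-p'=2d-d^2+(1-d)(1-p)(1-d)\leq4d+2(1-p).
\]
So the cost of $d_j$ is at most $32n^4M_{j-1}\leq M_j$, which completes the construction.

Since $e_j\leq d_j$ and $M_j\leq n_j^{14}$, the element $S:=\sum_jn_j^{-15}e_j$ is dominated by a series $S'=\sum_g\omega_g\,gc^*cg^*$ with $\sum_g\omega_g(1+l(g))<\infty$.
By telescoping, $gxg^*=x+[u,x']+[v,x'']$ with $x',x''\in A$ of norm at most $l(g)\|x\|$.
Hence $S'\in\CC c^*c+[u,A]+[v,A]\subseteq\Com(A)$.
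By Theorem~\ref{thm:Com}, $\Com(A)$ is hereditary and closed under roots, so it contains $S^\beta$ for $0<\beta\leq1$.
The $e_j$ commute, and $e_j\leq n_j^{15\beta}S^\beta$.
If $15\beta<\gamma$, the sum in~(2) is therefore dominated by a multiple of $S^\beta$.
\end{proof}

\begin{thm}\label{thm:Decomposition}
Every \ca{} $A$ satisfies $[A,A]=[A,\Com(A)]$.
\end{thm}
\begin{proof}
It suffices to consider $c=[a,v]$ as in Lemma~\ref{lma:Unit}.
Take the elements $e_j$ from that lemma, with $e_j:=0$ for $j\leq0$.
Put
\[
\gamma:=\tfrac1{256},\qquad h:=\sum_{j\geq1}n_j^{-\gamma}e_j\in\Com(A),\qquad\delta_j:=\sum_{i\geq j}n_i^{-\gamma}.
\]
Because $e_je_{j-1}=e_{j-1}$, the element $e_j$ is the function of $h$ that is $0$ on $[0,\delta_{j+1}]$, is $1$ on $[\delta_j,\infty)$, and is affine in between.
For $x\in A$, functional calculus gives:
\begin{equation}\label{eq:Divide}
\text{if }x=1_{[\delta_k,\infty)}(h)x,\text{ then }x=hx'\text{ with }x'\in A\text{ and }\|x'\|\leq n_k^\gamma\|x\|.
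\end{equation}

Let $f_j:=e_j-e_{j-1}$ and $v_j:=(1-e_j)v(1-e_j)$.
Then $\|[a,v_j]\|=O(1/n_j)$, so $c=\sum_{j\geq1}[a,v_{j-1}-v_j]$.
We have $v_{j-1}-v_j=b_j+r_j$, where
\begin{align*}
b_j&:=f_jv(e_{j+1}-e_{j-1})+(e_{j+1}-e_j)vf_j,\\
r_j&:=f_jv(1-e_{j+1})+(1-e_{j+1})vf_j.
\end{align*}
Both summands of $r_j$ have norm $O(1/n_{j+1})$.
By~\eqref{eq:Divide} with $k=j+1$, and its adjoint, $r:=\sum_jr_j$ lies in $hA+Ah\subseteq\Com(A)$.
Thus
\[
c=[a,r]+\sum_j[a,b_j],\qquad\|[a,b_j]\|=O(1/n_{j-1}),
\]
and it remains to treat the series.

The element $b_j$ is supported on both sides in the spectral interval $[\delta_{j+2},\delta_{j-1}]$ of $h$.
Put $g_j:=e_{j+3}-e_{j-3}$ and $a_j:=g_jag_j$.
Then $g_jb_j=b_j=b_jg_j$, and
\[
[a,b_j]=[a_j,b_j]+y_j+y_j',\qquad y_j:=(1-g_j)ab_j,\quad y_j':=-b_ja(1-g_j).
\]
Since $y_j=(1-g_j)[a,b_j]$ and $y_j'=[a,b_j](1-g_j)$, all three terms have norm $O(1/n_{j-1})$.
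The support of $1-g_j$ has distance at least $n_{j+2}^{-\gamma}=n_{j-1}^{-8\gamma}$ from $[\delta_{j+2},\delta_{j-1}]$.
By Lemma~\ref{lma:Fourier}, $y_j+y_j'=[h,x_j]$ with $\|x_j\|=O(n_{j-1}^{8\gamma-1})$.
Hence $\sum_j(y_j+y_j')\in[h,A]$.

By Lemma~\ref{lma:Small}, $[a_j,b_j]=[s_{j,1},t_{j,1}]+[s_{j,2},t_{j,2}]$ with entries in $\her(g_j)$ of norm $O(n_{j-1}^{-1/4})$.
When $j$ runs through a residue class modulo $7$, these hereditary subalgebras are pairwise orthogonal, and so
\[
\sum_j[s_{j,i},t_{j,i}]=\Big[\sum_js_{j,i},\sum_jt_{j,i}\Big].
\]
Finally, apply~\eqref{eq:Divide} with $k=j+4$.
As $n_{j+4}^\gamma=n_{j-1}^{1/8}$, we obtain $\sum_js_{j,i}\in hA\subseteq\Com(A)$.
\end{proof}

We can now follow the strategy of \cite[Theorem~3.3]{GT} in an arbitrary \ca.

\begin{thm}\label{thm:Lie}
For a Lie ideal $L$ in a \ca{} $A$, the following conditions are equivalent:
\begin{enumerate}
\item The image of $L$ in each noncommutative prime quotient of $A$ is noncentral.
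\item $[A,L]$ generates $\Com(A)$ as an ideal of $A$.
\item $[L,L]$ generates $\Com(A)$ as an ideal of $A$.
\item $[A,A]\subseteq L$.
\item $[L,L]=[A,A]$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (5)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1) and (5)$\Rightarrow$(4) are immediate.
By \cite[Lemma~1]{Her}, a Lie ideal $M$ in a semiprime ring without $2$-torsion is central whenever $[M,M]$ is central.
So condition~(1) passes from $L$ to $[L,L]$.
In particular, it holds for $[A,A]$, which proves that~(4) implies~(1).

Assume~(1), and let $I$ be the ideal generated by $[L,L]$.
Since $[L,L]$ satisfies~(1), every prime ideal above $I$ contains $\Com(A)$.
By Theorem~\ref{thm:Com}, $I=\Com(A)$.
We recall Herstein's argument for the inclusion $[A,I]\subseteq L$.
We have $I=\widetilde A[L,L]$, and the identity $a[x,y]=[ax,y]-[a,y]x$ shows that $I\subseteq L+L^2$.
Then $[a,xy]=[ax,y]+[ya,x]$ gives $[A,I]\subseteq L$.
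Thus $[A,A]\subseteq L$ by Theorem~\ref{thm:Decomposition}.
Applying this conclusion to $[L,L]$ in place of $L$ yields~(5).
\end{proof}

\begin{cor}\label{cor:Perfect}
Every \ca{} $A$ satisfies $[[A,A],[A,A]]=[A,A]$.
\end{cor}

\begin{cor}
Let $K$ and $L$ be Lie ideals in a \ca{} $A$.
Then $[K,L]$ generates the ideal $\Com(A)$ if and only if $K$ and $L$ both contain $[A,A]$, if and only if $[K,L]=[A,A]$.
\end{cor}
\begin{proof}
If $[K,L]$ generates $\Com(A)$, then so do $[A,K]$ and $[A,L]$, and Theorem~\ref{thm:Lie} gives $[A,A]\subseteq K\cap L$.
This inclusion implies $[K,L]=[A,A]$ by Corollary~\ref{cor:Perfect}.
The remaining implication is trivial.
\end{proof}

\section{Square-zero elements and nilpotent elements}

Let $N$ be the span of the square-zero elements of a \ca{} $A$, and let $J$ be the ideal generated by $N$.
By \cite[Theorem~4.2]{GT} we have $N=[N,N]$, so $J$ is idempotent and hence semiprime.
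We show that $N=[A,J]$, and we deduce that $N$ contains every nilpotent element.

\begin{thm}\label{thm:NLie}
The subspace $N$ is a Lie ideal, and $N=[A,J]$.
\end{thm}
\begin{proof}
Let $x=v|x|$ satisfy $x^2=0$.
Put $B_1:=\her(x^*x)$, $B_2:=\her(xx^*)$ and $B:=\her(x^*x+xx^*)$.
Then $B_1$ and $B_2$ are complementary corners of $B$, and the two off-diagonal corners consist of square-zero elements.
Let $N_B$ be the span of the square-zero elements of $B$.
For positive $d\in B_1$, we have
\[
d-vdv^*=[d^{1/2}v^*,vd^{1/2}]\in[N_B,N_B]=N_B.
\]
Since $B_2=vB_1v^*$, it follows that $B=B_1+N_B=B_2+N_B$.

Let $a\in A$ and $r\in B_2$ satisfy $\|ar\|<1$.
Put $g:=1+ar$, so that $g^{-1}=1+a'r$ for some $a'\in A$.
For $d\in B_1$ we have $rd=0$, and thus $gdg^{-1}-d=da'r$ has square zero.
Also, $gN_Bg^{-1}\subseteq N$.
Hence $gyg^{-1}-y\in N$ for all $y\in B$.
Given $b\in B$, the element $y:=bg$ lies in $B$ because $B$ is hereditary, and we obtain
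\[
[ar,b]=gb-bg=gyg^{-1}-y\in N.
\]
By scaling and symmetry, $[AB_i,B]\subseteq N$ for $i=1,2$.
Cohen's factorization theorem gives $AB\subseteq AB_1+AB_2$, so $[AB,B]\subseteq N$.
Taking adjoints, $[BA,B]\subseteq N$.
Now write $x=b_1b_2$ with $b_1,b_2\in B$.
For every $a\in A$,
\[
[a,x]=[ab_1,b_2]+[b_2a,b_1]\in N.
\]
So $N$ is a Lie ideal.
Since $J$ is generated by $[N,N]$, Herstein's argument from the proof of Theorem~\ref{thm:Lie} gives $[A,J]\subseteq N=[N,N]\subseteq[A,J]$.
\end{proof}

The induction in the next proof is the one used in \cite[Lemma~2.1]{Rob} to show that nilpotent elements lie in $[A,A]$; see also \cite[Lemma~4.4]{Thi}.

\begin{thm}\label{thm:Nil}
Every nilpotent element of a \ca{} is a finite sum of square-zero elements.
\end{thm}
\begin{proof}
Let $P\supseteq J$ be a prime ideal.
For orthogonal $d,d'\in A_+$ we have $dAd'\subseteq N\subseteq P$.
So $w(A,P)=1$, and $A/P$ has no zero divisors by Lemma~\ref{lma:Domain}.
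As $J$ is semiprime, it therefore contains every nilpotent element.

Let $y=v|y|$ satisfy $y^n=0$ with $n\geq2$.
Then $|y|^{1/2}\in J$.
Put $y':=|y|^{1/2}v|y|^{1/2}$, an element of $\her(|y|)$.
From $v|y|^{1/2}(y')^{n-1}|y|^{1/2}=y^n=0$ we get $(y')^{n-1}=0$.
By Theorem~\ref{thm:NLie},
\[
y-y'=\big[v|y|^{1/2},|y|^{1/2}\big]\in[A,J]=N.
\]
The result follows by induction on $n$.
\end{proof}

\begin{cor}\label{cor:Robert}
We have $[A,A]=N$ if and only if every quotient of $A$ without zero divisors is commutative.
In particular, $[A,A]=N$ if $A$ is subhomogeneous.
\end{cor}
\begin{proof}
The nonzero quotients without zero divisors are exactly the quotients by prime ideals above $J$.
They are all commutative if and only if $\Com(A)\subseteq J$.
This inclusion holds if $[A,A]=N$.
Conversely, it implies $[A,A]=[A,\Com(A)]\subseteq[A,J]=N$ by Theorems~\ref{thm:Decomposition} and~\ref{thm:NLie}.
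The last assertion follows from Lemma~\ref{lma:Domain}, since subhomogeneous \ca{s} satisfy a polynomial identity.
\end{proof}

By a classical observation of Kaplansky, a \ca{} without nonzero square-zero elements is commutative.
The part of Robert's question that we leave open is thus equivalent to the following analogue for nonclosed ideals.

\begin{qst}
Let $P$ be an ideal in a \ca{} $A$ such that $A/P$ has no zero divisors.
Must $A/P$ be commutative?
\end{qst}

\begin{thebibliography}{GKT2}

\bibitem[Arv]{Arv}
W.~Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977).

\bibitem[BDM]{BDM}
R.~Bhatia, C.~Davis, and A.~McIntosh, \emph{Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. \textbf{52/53} (1983).

\bibitem[GKT1]{GKT}
E.~Gardella, K.~Kitamura, and H.~Thiel, \emph{Semiprime ideals in $C^*$-algebras}, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1699; arXiv:2311.17480.

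\bibitem[GKT2]{GKT2}
E.~Gardella, K.~Kitamura, and H.~Thiel, \emph{Prime and semiprime Lie ideals in $C^*$-algebras}, arXiv:2506.11819.

\bibitem[GT1]{GT}
E.~Gardella and H.~Thiel, \emph{Prime ideals in $C^*$-algebras and applications to Lie theory}, Proc. Amer. Math. Soc. (2024); arXiv:2306.16510.

\bibitem[GT2]{GT2}
E.~Gardella and H.~Thiel, \emph{Rings and $C^*$-algebras generated by commutators}, arXiv:2301.05958.

\bibitem[Her]{Her}
I.~N. Herstein, \emph{On the Lie structure of an associative ring}, J. Algebra \textbf{14} (1970).

\bibitem[Hol]{Hol}
S.~S. Holland, Jr., \emph{$*$-valuations and ordered $*$-fields}, Trans. Amer. Math. Soc. \textbf{262} (1980).

\bibitem[JOS]{JOS}
W.~B. Johnson, N.~Ozawa, and G.~Schechtman, \emph{A quantitative version of the commutator theorem for zero trace matrices}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013).

\bibitem[KR]{KR}
E.~Kirchberg and M.~R{\o}rdam, \emph{Non-simple purely infinite $C^*$-algebras}, Amer. J. Math. \textbf{122} (2000).

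\bibitem[Lam]{Lam}
T.~Y. Lam, \emph{A first course in noncommutative rings}, second ed., Graduate Texts in Mathematics 131, Springer, 2001.

\bibitem[LM]{LM}
Z.~Liu and X.~Ma, \emph{Maximal algebraic ideals in nonunital $C^*$-algebras}, arXiv:2609.18840.

\bibitem[Rob]{Rob}
L.~Robert, \emph{On the Lie ideals of $C^*$-algebras}, J. Operator Theory \textbf{75} (2016); arXiv:1505.04503.

\bibitem[Row]{Row}
L.~H. Rowen, \emph{Some results on the center of a ring with polynomial identity}, Bull. Amer. Math. Soc. \textbf{79} (1973).

\bibitem[Thi]{Thi}
H.~Thiel, \emph{Lie ideals in properly infinite $C^*$-algebras}, arXiv:2412.16087.

\end{thebibliography}

\end{document}
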